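\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The Exceptional Series in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B25, 17B50, 18M30}

\begin{abstract}
Eight complex simple Lie algebras, from $A_1$ to $E_8$, satisfy one relation among trivalent graphs which depends on a single parameter. Work of Cvitanovi\'c, Vogel and Deligne raised the question of whether this \emph{exceptional relation} has a family of solutions in which the parameter varies freely. We answer this question for ordinary Lie algebras over fields of positive characteristic: there is such a family in characteristic three, and in no other characteristic.

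The family consists of Kostrikin's ten dimensional simple Lie algebras. We show that its general member has the invariant theory expected of the exceptional series in degrees up to four, the spaces of invariant tensors having dimensions $1,0,1,1,5$. In characteristic at least seven there is no family even among Lie algebras in abelian tensor categories. We do not settle Deligne's original conjecture, which concerns tensor categories in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra with an invariant inner product assigns a tensor to every trivalent graph with legs. For the Lie algebras
$$A_1,\ A_2,\ G_2,\ D_4,\ F_4,\ E_6,\ E_7,\ E_8,$$
the tensor assigned to a square is a linear combination of tensors assigned to forests. One form of this fact is Okubo's quartic trace identity \cite{okubo}. Cvitanovi\'c \cite{cvitanovic} and Vogel \cite{vogel} developed its consequences graphically. Up to scaling, the coefficients of the relation depend on one parameter $\nu$. Deligne \cite{deligne} conjectured that there is a tensor category in which the relation holds with an indeterminate parameter, and which specializes to the representation categories of the eight automorphism groups. Cohen and de Man \cite{cohen} found numerical evidence for this. On the other hand, Thurston \cite{thurston} showed that two analogous proposed families have only finitely many points. A graphical formulation of the conjecture, and a quantum version, are studied by Morrison, Snyder and Thurston in \cite{mst}.

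The exceptional relation can be written with integer coefficients, so one may look for a one-parameter family of solutions over any field. The relation implies that $\dim\g=30\nu-2$. In characteristic zero this excludes a family of ordinary Lie algebras, which is why tensor categories enter Deligne's conjecture. In characteristics $2$, $3$ and $5$, however, the formula places no restriction on $\nu$. Our main result is that over an algebraically closed field of characteristic three \emph{every} value of $\nu$ is realized by a simple Lie algebra (Theorem~\ref{exists}), whereas in every other characteristic $\nu$ must lie in the prime field (Theorem~\ref{only}).

The Lie algebras which realize the series are not new. They were discovered by Kostrikin \cite{kostrikin} as deformations of $\mathfrak{so}_5$, and the model we use is a quaternionic form of Elduque's description of them by two dimensional symplectic triple systems \cite{elduque}. To our knowledge, their connection with the exceptional series has not been observed. We show that for the general member $\g$ of the family, $S^2\g$ is the sum of a trivial module and two modules of dimension $27$, and that the invariant tensors of degree four have a basis of five forests (Theorem~\ref{five}). These are the counterparts of the properties of $E_8$ from which the exceptional relation is usually derived. The two modules are exchanged by a symmetry of the parameters, as in \cite{deligne}.

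The analogy with characteristic zero has limits. The Killing form of $\g$ vanishes, so its category of representations is not semisimple. Also, the negative half of our result extends to Lie algebras in abelian tensor categories only in characteristic at least seven (Proposition~\ref{categories}). For such categories in characteristics $0$, $2$ and $5$ we prove nothing.

\section{The exceptional relation}

This section fixes notation and derives the consequences of the relation which hold in every characteristic.

By a \emph{metric Lie algebra} over a field $k$ we mean a finite dimensional Lie algebra $\g$ with a nondegenerate invariant symmetric bilinear form $\langle\ ,\ \rangle$. Let $\{e_a\}$ and $\{e^a\}$ be dual bases, and put
$$C=\sum_a e_a\otimes e^a,\qquad c=\sum_a \ad e_a\,\ad e^a .$$
We will use three operators on $\g\otimes\g$:
\begin{gather*}
P(x\otimes y)=y\otimes x,\qquad K(x\otimes y)=\langle x,y\rangle\, C,\\
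\Omega(x\otimes y)=\sum_a[e_a,x]\otimes[e^a,y].
\end{gather*}
Think of the identity as a pair of parallel edges. Then $P$ and $K$ are the two ways of cutting these edges and joining the ends differently, $\Omega$ adds a rung between them, and $\Omega^2$ is a square. All three operators commute with the action of $\g$, and with isometric automorphisms.

Give $\g\otimes\g$ the product form. By invariance,
\begin{equation}\label{rung}
\langle\Omega(x\otimes y),z\otimes w\rangle=\langle[x,z],[y,w]\rangle .
\end{equation}
Thus $\Omega$ is self-adjoint and commutes with $P$. Let $\beta\colon\g\otimes\g\to\g$ be the bracket. Its adjoint is $\beta^*(z)=\sum e^a\otimes[z,e_a]$, and we have
\begin{equation}\label{ihx}
\Omega(1-P)=\beta^*\beta,\qquad \beta\beta^*=-c .
\end{equation}
By \eqref{rung}, the first of these equations is the Jacobi identity.

It is sometimes convenient to identify $x\otimes y$ with the endomorphism $z\mapsto\langle y,z\rangle x$ of $\g$. Then $C$ becomes the identity, and
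\begin{equation}\label{operator}
\Omega(x\otimes y)=-\ad x\,\ad y,\qquad \Omega C=-c .
\end{equation}

\begin{definition}
A metric Lie algebra is \emph{exceptional} if it is not abelian and there are $s,b\in k$, with $b\neq0$, such that
\begin{equation}\label{E}
\Omega^2=s\,(2\Omega-\Omega P)+b\,(1+P+K).
\end{equation}
We call $\nu=s^2/b$ the \emph{parameter}.
\end{definition}

Rescaling the form does not change $\nu$. For the eight complex Lie algebras in the introduction, $\nu$ takes the values $\frac16,\frac13,\frac8{15},1,\frac95,\frac83,\frac92,\frac{25}3$. It is important to exclude abelian Lie algebras, since in characteristic three a one dimensional Lie algebra satisfies \eqref{E} for trivial reasons.

\begin{lemma}\label{consequences}
If $\g$ is exceptional, then $[\g,\g]=\g$ and
\begin{itemize}
\item[1.] $\beta\Omega=3s\beta$ and $c=-6s$;
\item[2.] $\dim\g=30\nu-2$ in $k$;
\item[3.] $\tr(\ad x\,\ad y)=-6s\langle x,y\rangle$ and $\tr\big((\ad x)^4\big)=3b\langle x,x\rangle^2$.
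\end{itemize}
\end{lemma}

\begin{proof}
Suppose $z\neq0$ is central, and choose $y$ with $\langle z,y\rangle=1$. Applying \eqref{E} to $z\otimes y$ gives $C=-z\otimes y-y\otimes z$, so $\dim\g\leq2$. The alternating trilinear form $\langle[\ ,\ ],\ \rangle$ then vanishes and $\g$ is abelian, a contradiction. The center is the orthogonal complement of $[\g,\g]$, so $\beta$ is onto.

Multiplying \eqref{E} by $1-P$ and using \eqref{ihx}, we get $\Omega\beta^*\beta=3s\beta^*\beta$. Cancel $\beta$ and take adjoints to obtain $\beta\Omega=3s\beta$. Then
$$-c\beta=\beta\beta^*\beta=\beta\Omega(1-P)=6s\beta,$$
which proves the first statement. It follows that $\Omega C=6sC$. Applying \eqref{E} to $C$ now gives $36s^2=6s^2+b(2+\dim\g)$, which is the second.

By invariance, $\tr(\ad x\,\ad y)=\langle cx,y\rangle$. Finally, \eqref{rung} shows that $\Omega(x\otimes x)$ is orthogonal to $x\otimes x$, and \eqref{operator} shows that its inner product with itself is $\tr((\ad x)^4)$. The quartic identity follows on applying \eqref{E} to $x\otimes x$ and pairing with $x\otimes x$.
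\end{proof}

\section{Kostrikin's algebras}\label{algebras}

In this section and the next two, $k$ is algebraically closed of characteristic three. All of the structure constants lie in $\F_3[\lambda^{\pm1},\mu^{\pm1}]$.

Let $\HH$ be the algebra of quaternions over $k$, with basis $1,\mathbf i,\mathbf j,\mathbf k$ and inner product $x\cdot y=\re(x\bar y)$. It is isomorphic to the algebra of $2\times2$ matrices. Under this isomorphism $\im\HH$ corresponds to $\mathfrak{sl}_2$, and the group of unit quaternions to $SL_2$. Take two copies $\s_1,\s_2$ of $\im\HH$ and one copy $M$ of $\HH$. We use the subscripts $1$, $2$ and $0$, respectively, to indicate the copy in which an element lies.

\begin{definition}
For nonzero $\lambda,\mu\in k$, let $L(\lambda,\mu)=\s_1\oplus\s_2\oplus M$, with the following antisymmetric bracket. On each $\s_i$ it is the commutator, $[\s_1,\s_2]=0$, and
\begin{gather*}
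[A_1,x_0]=(Ax)_0,\qquad [A_2,x_0]=-(xA)_0,\\
[x_0,y_0]=\lambda\,\im(y\bar x)_1+\mu\,\im(\bar yx)_2 .
\end{gather*}
The three summands are orthogonal, and
$$\langle A_1,B_1\rangle=\lambda^{-1}A\cdot B,\qquad
\langle A_2,B_2\rangle=\mu^{-1}A\cdot B,\qquad
\langle x_0,y_0\rangle=x\cdot y .$$
\end{definition}

The group $H=SL_2\times SL_2$ acts on $L(\lambda,\mu)$ by
$$(g,g')\,(A_1+B_2+x_0)=(gAg^{-1})_1+(g'Bg'^{-1})_2+(gxg'^{-1})_0,$$
preserving the bracket and the form. The derivative of this action is the bracket with $\s_1\oplus\s_2$. Exchanging $\s_1$ with $\s_2$ and conjugating $M$ gives an isometric isomorphism
\begin{equation}\label{swap}
L(\lambda,\mu)\cong L(\mu,\lambda).
\end{equation}

\begin{proposition}[Kostrikin]\label{simple}
$L(\lambda,\mu)$ is a simple metric Lie algebra, and $[M,M]=\s_1\oplus\s_2$.
\end{proposition}

\begin{proof}
When one argument lies in $\s_1\oplus\s_2$, the Jacobi identity follows by differentiating the action of $H$. It remains to check it on three distinct elements $x,y,z$ of the standard basis of $M$. On such triples $\tau(x,y,z)=x\bar yz$ is alternating, and $y\bar x$ and $\bar yx$ are imaginary. Therefore
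$$[[x_0,y_0],z_0]=(\lambda\, y\bar xz-\mu\, z\bar yx)_0=(\mu-\lambda)\,\tau(x,y,z)_0 .$$
The cyclic sum is $3(\mu-\lambda)\tau(x,y,z)_0=0$.

The form is invariant under $\s_1\oplus\s_2$. Invariance under $M$ follows from
\begin{align*}
\langle[A_1,x_0],y_0\rangle&=\re(Ax\bar y)=\langle A_1,[x_0,y_0]\rangle,\\
\langle[A_2,x_0],y_0\rangle&=-\re(xA\bar y)=\langle A_2,[x_0,y_0]\rangle .
\end{align*}

The spaces $\s_1$, $\s_2$ and $M$ are pairwise nonisomorphic simple modules over $\s_1\oplus\s_2$, so every submodule is a sum of some of them. Since $[M,M]$ has nonzero projection to both $\s_1$ and $\s_2$, it is their sum. Since also $[\s_i,M]=M$, there are no proper nonzero ideals.
\end{proof}

From now on we write $\g=L(\lambda,\mu)$. For $A\in\im\HH$ the definition gives
\begin{equation}\label{adone}
[1_0,A_1]=-A_0,\qquad [1_0,A_2]=A_0,\qquad [1_0,A_0]=\lambda A_1-\mu A_2 .
\end{equation}
We let $e,h,f$ denote the standard basis of $\mathfrak{sl}_2=\im\HH$, so that $e_1\in\s_1$ and $e_2\in\s_2$.

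\begin{lemma}\label{eigen}
The Casimir operator $c$ of $\g$ is zero, and
$$\Omega(e_1\otimes e_1)=-\lambda\,e_1\otimes e_1,\qquad
\Omega(e_2\otimes e_2)=-\mu\,e_2\otimes e_2 .$$
\end{lemma}

\begin{proof}
Let $u$ run over $\mathbf i,\mathbf j,\mathbf k$ and let $m$ run over $1,\mathbf i,\mathbf j,\mathbf k$. For imaginary $A$ we have $\sum[u,[u,A]]=-8A$ and $\sum\bar mAm=0$. Hence
$$c(A_1)=-8\lambda A_1-\sum_m[m_0,(Am)_0]=-8\lambda A_1-4\lambda A_1=0 .$$
The kernel of $c$ is an ideal, so $c=0$.

Since $e^2=0$, the operator $(\ad e_1)^2$ kills $M$ as well as $\s_2$. For imaginary $A$ we have $eA+Ae=-2\,e\cdot A$, so $[e,[e,A]]=-2eAe=4(e\cdot A)e$. Thus $(\ad e_1)^2z=4\lambda\langle e_1,z\rangle e_1$ for all $z\in\g$. The first eigenvalue now follows from \eqref{operator}, and the second from \eqref{swap}.
\end{proof}

\section{The symmetric square}

We verify the exceptional relation by showing that the symmetric tensors are generated by three eigenvectors of $\Omega$. A \emph{submodule} of a tensor power of $\g$ will mean a subspace which is stable under both $\g$ and $H$. We write $S^2\g$ and $\Lambda^2\g$ for the symmetric and antisymmetric tensors, and $x\odot y=\frac12(x\otimes y+y\otimes x)$.

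\begin{definition}
For $i=1,2$, let $Y_i\subset S^2\g$ be the submodule generated by $e_i\odot e_i$.
\end{definition}

\begin{proposition}\label{square}
If $\lambda\neq\mu$, then $S^2\g=kC\oplus Y_1\oplus Y_2$. On these summands $\Omega$ acts by $0,-\lambda,-\mu$ and $K$ acts by $1,0,0$. Both $Y_1$ and $Y_2$ have dimension $27$.
\end{proposition}

\begin{proof}
The operators $\Omega$ and $K$ are module maps. Their eigenvalues are therefore given by Lemma~\ref{eigen}, together with $\langle e_i,e_i\rangle=0$ and $\dim\g=10\equiv1$. In particular the sum is direct. We must show that $N=Y_1\oplus Y_2$ has codimension at most one.

{\bf Step 1}. By \eqref{adone},
\begin{align*}
(\ad 1_0)^2(e_1\odot e_1)&=2\,(e_0\odot e_0+\mu\,e_1\odot e_2-\lambda\,e_1\odot e_1),\\
(\ad 1_0)^2(e_2\odot e_2)&=2\,(e_0\odot e_0+\lambda\,e_1\odot e_2-\mu\,e_2\odot e_2).
\end{align*}
Since $\lambda\neq\mu$, both $e_1\odot e_2$ and $e_0\odot e_0$ lie in $N$. The conjugates of $e$ span $\mathfrak{sl}_2$, and the matrices of rank one form a single $H$-orbit in $M$. Hence $N$ contains $\s_1\odot\s_2$, and it contains $x_0\odot x_0$ for every $x$ of rank one.

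{\bf Step 2}. Take $x=1+h$. This has rank one, and $hx=xh=x$. By Step 1, $N$ contains
\begin{align*}
(\ad 1_0)(x_0\odot x_0)&=2\,x_0\odot(\lambda h_1-\mu h_2),\\
(\ad x_0)(h_1\odot h_2)&=x_0\odot(h_1-h_2).
\end{align*}
Using $\lambda\neq\mu$ again, we find that $h_1\odot x_0\in N$.

Write $M=V\otimes V'$, where $V$ and $V'$ are the standard modules of the two factors of $H$. Then $x=v\otimes v'$ with $hv=v$. In $\mathfrak{sl}_2\otimes V$ we have
$$e(h\otimes v)=-2\,e\otimes v,\qquad f(e\otimes v)=-h\otimes v+e\otimes fv .$$
So the module generated by $h\otimes v$ contains all vectors of positive weight, and applying the Weyl group shows that it is all of $\mathfrak{sl}_2\otimes V$. Letting the second factor of $H$ act on $v'$, we conclude that $\s_1\odot M\subset N$. By \eqref{swap}, also $\s_2\odot M\subset N$.

{\bf Step 3}. Grade $\g$ modulo two, with $\s_1\oplus\s_2$ even and $M$ odd. This is the eigenspace decomposition of $(-1,1)\in H$, so $N$ is a graded subspace. By Step 2 the quotient $S^2\g/N$ is purely even. Thus $M$ acts on it by zero, and so does $\g=M+[M,M]$. A linear functional on this quotient is therefore an invariant bilinear form on $\g$. Since $\g$ is simple, the quotient has dimension at most one.

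It remains to find the dimensions. The projection of $S^2\g$ onto $Y_1$ is
$$(\mu-\lambda)^{-1}(\Omega+\mu)(1-K).$$
This is an idempotent whose entries are regular functions on the connected variety $\lambda\mu(\lambda-\mu)\neq0$, so its rank is constant. By \eqref{swap}, the projection onto $Y_2$ has the same rank. The two ranks add up to $54$.
\end{proof}

\begin{theorem}\label{exists}
For all nonzero $\lambda$ and $\mu$, the Lie algebra $L(\lambda,\mu)$ is exceptional, with $s=-(\lambda+\mu)$ and $b=\lambda\mu$. Every element of $k$ is the parameter of one of these Lie algebras.
\end{theorem}

\begin{proof}
Equation \eqref{E} is an identity between matrices of Laurent polynomials in $\lambda$ and $\mu$, so we may assume that $\lambda\neq\mu$.

On $\Lambda^2\g$ the equation says that $\Omega^2=3s\Omega=0$. On this space $2\Omega=\beta^*\beta$ by \eqref{ihx}. Since $\beta\beta^*=-c=0$, the equation holds.

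On $S^2\g$ it says that $\Omega^2-s\Omega-2b=bK$. In characteristic three this reads
$$(\Omega+\lambda)(\Omega+\mu)=\lambda\mu K,$$
which holds on each of the three summands in Proposition~\ref{square}.

Finally, $\nu=\lambda/\mu+2+\mu/\lambda$ takes every value in $k$.
\end{proof}

\noindent{\bf Remark}.
In particular $L(\lambda,1)$ is an exceptional Lie algebra over the field of rational functions $\F_3(\lambda)$, and its parameter is transcendental over $\F_3$.

\section{Invariant tensors}

We now show that the solutions just found are neither smaller nor larger than expected. Call a tensor \emph{invariant} if it is killed by $\g$ and fixed by $H$. Using the form, we identify invariant tensors with module maps between tensor powers of $\g$, and we write $\Hom$ for the space of such maps. Let $H'\subset H$ be the product of the diagonal torus of the first factor with the whole second factor.

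\begin{lemma}\label{cyclic}
The module $\g\otimes\g$ is generated by $e_1\otimes f_1$. Consequently, for every submodule $X$ of a tensor power of $\g$,
$$\dim\Hom(\g\otimes\g,X)\leq\dim X^{H'}.$$
\end{lemma}

\begin{proof}
The diagonal torus of the first factor grades $\g$ in degrees $2,1,0,-1,-2$:
\begin{equation}\label{grading}
\g=ke_1\oplus M_+\oplus(kh_1\oplus\s_2)\oplus M_-\oplus kf_1 .
\end{equation}
Bracketing with $M_-$ carries each degree onto the next. For degrees $2$ and $0$ this is clear, and for degrees $1$ and $-1$ it follows from $[M,M]=\s_1\oplus\s_2$. Since $[M_-,f_1]=0$, the submodule generated by $e_1\otimes f_1$ contains $\g\otimes f_1$. The set of $y$ for which it contains $\g\otimes y$ is an ideal, and is therefore all of $\g$.

A module map is thus determined by its value on $e_1\otimes f_1$, and this vector is fixed by $H'$.
\end{proof}

\begin{theorem}\label{five}
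Suppose $\lambda\neq\mu$. For $n=0,1,2,3,4$, the space of invariant tensors in $\g^{\otimes n}$ has dimension $1,0,1,1,5$, respectively. For $n=4$ a basis is $1,P,K,\Omega,\Omega P$.
\end{theorem}

\begin{proof}
The cases $n\leq2$ follow from the simplicity of $\g$. Since $\g^{H'}=kh_1$, Lemma~\ref{cyclic} shows that the bracket spans $\Hom(\g\otimes\g,\g)$, which is the case $n=3$.

The six summands displayed in \eqref{grading} are pairwise nonisomorphic simple $H'$-modules. Hence $(\g\otimes\g)^{H'}$ has as a basis the six corresponding components of $C$. The operator $P$ fixes two of these and exchanges the others in pairs, so $\dim(\Lambda^2\g)^{H'}=2$. Taking adjoints and using Lemma~\ref{cyclic}, we obtain
$$\dim\Hom(\Lambda^2\g,\g\otimes\g)=\dim\Hom(\g\otimes\g,\Lambda^2\g)\leq2 .$$

By Proposition~\ref{square}, a module map $S^2\g\to\g\otimes\g$ is determined by its values on $C$, $e_1\otimes e_1$ and $e_2\otimes e_2$. The first of these spans the invariants of $\g\otimes\g$, and each of the other two spans a weight space for the diagonal torus of $H$. Each is therefore sent to a multiple of itself, and
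$$\dim\Hom(S^2\g,\g\otimes\g)\leq3 .$$

Conversely, $1,\Omega,K$ are linearly independent on $S^2\g$, by Proposition~\ref{square}. On $\Lambda^2\g$ the operator $2\Omega=\beta^*\beta$ is nonzero and has square zero, so $1$ and $\Omega$ are independent there. It follows that $1,P,K,\Omega,\Omega P$ are independent.
\end{proof}

\noindent{\bf Remark}.
The independence of these five tensors shows that $\nu$ is determined by the Lie algebra, since the invariant form is unique up to scale. The one feature of the complex series which is lost is the splitting of $\Lambda^2\g$. The only copy of $\g$ in $\Lambda^2\g$ is the image of $\beta^*$, and it lies in the kernel of $\beta$.

\section{Other characteristics}

We return to an arbitrary field $k$. The dimension formula disposes of every characteristic which does not divide $30$, and the primes $5$ and $2$ each need a separate argument.

\begin{proposition}\label{charfive}
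In characteristic five, the parameter of an exceptional Lie algebra lies in $\F_5$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed and that $s\neq0$. By Lemma~\ref{consequences} the Killing form of $\g$ is nondegenerate. A theorem of Zassenhaus \cite[Chapter III]{jacobson} states that every derivation of such a Lie algebra is inner.

Choose $x$ with $\tr((\ad x)^2)\neq0$. The generalized eigenspaces $\g_\gamma$ of $\ad x$ grade $\g$ by a finite dimensional $\F_5$-subspace $\Gamma\subset k$. Consider the quadratic form
$$q(\ell)=\sum_\gamma(\dim\g_\gamma)\,\ell(\gamma)^2$$
on the space of $\F_5$-linear maps $\ell\colon\Gamma\to k$. It is defined over $\F_5$, and it is nonzero at the inclusion of $\Gamma$. Hence $q(\ell)\neq0$ for some $\ell\colon\Gamma\to\F_5$.

The operator which acts on $\g_\gamma$ by $\ell(\gamma)$ is a derivation, so it equals $\ad y$ for some $y\in\g$. Its eigenvalues lie in $\F_5$. By Lemma~\ref{consequences},
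$$-6s\langle y,y\rangle=q(\ell)\in\F_5^\times,\qquad 3b\langle y,y\rangle^2\in\F_5^\times .$$
Dividing the square of the first number by the second, we get $12\nu\in\F_5$.
\end{proof}

In characteristic two the Killing form vanishes. In its place we use half of the Casimir operator, and measure its failure to be a derivation.

\begin{proposition}\label{chartwo}
In characteristic two, an exceptional Lie algebra has even dimension $2r$, and its parameter is $r+1\in\F_2$.
\end{proposition}

\begin{proof}
Since $[\g,\g]=\g$, we have $\tr(\ad x)=0$, and therefore $\tr((\ad x)^4)=(\tr\ad x)^4=0$. By Lemma~\ref{consequences} the form is alternating. Choose a symplectic basis $u_1,v_1,\ldots,u_r,v_r$ and put $T=\sum u_i\otimes v_i$. Then $T+PT=C$ and $KT=rC$.

Let $Q=\Omega T$. Since $\Omega C=6sC=0$, we have $PQ=\Omega PT=Q$. Applying \eqref{E} to $T$ gives
\begin{equation}\label{half}
\Omega Q=sQ+b(r+1)C .
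\end{equation}
Regard these tensors as endomorphisms of $\g$, as in \eqref{operator}. For an endomorphism $F$, set
$$\partial F(x,y)=F[x,y]+[Fx,y]+[x,Fy].$$
We compute $\partial$ on each term of \eqref{half}.

The tensor $Q$ is symmetric, so it is a linear combination of tensors $z\otimes w+w\otimes z$ and $z\otimes z$. Thus $\Omega Q$ is a linear combination of operators $[\ad z,\ad w]$ and $(\ad z)^2$. In characteristic two these are derivations, so $\partial(\Omega Q)=0$. Next, $Q=\sum\ad u_i\,\ad v_i$, and the Leibniz rule gives
$$\partial Q(x,y)=\sum_i\big([[u_i,x],[v_i,y]]+[[v_i,x],[u_i,y]]\big)=\beta\Omega(x\otimes y)=s[x,y],$$
by Lemma~\ref{consequences}. Finally $C$ is the identity, so $\partial C(x,y)=[x,y]$.

Since $\g$ is not abelian, we conclude that $s^2+b(r+1)=0$.
\end{proof}

\begin{theorem}\label{only}
Let $k$ be an algebraically closed field. The set of parameters of exceptional Lie algebras over $k$ is all of $k$ if the characteristic is three, and is contained in the prime field otherwise.
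\end{theorem}

\begin{proof}
If $30\neq0$ in $k$, then $\nu=(\dim\g+2)/30$ by Lemma~\ref{consequences}. The remaining cases are Theorem~\ref{exists} and Propositions~\ref{charfive} and~\ref{chartwo}.
\end{proof}

Finally, we observe that in large characteristic nothing is gained by passing to the setting of Deligne's conjecture. Let $k$ be algebraically closed of characteristic $p>0$. By a \emph{symmetric tensor category} we mean an abelian, $k$-linear, rigid symmetric monoidal category, with objects of finite length and finite dimensional morphism spaces, in which the unit object has endomorphism ring $k$. The categorical dimension of every object of such a category lies in $\F_p$; see \cite[Section 2]{eho}.

\begin{proposition}\label{categories}
Let $\g$ be a metric Lie algebra in a symmetric tensor category of characteristic $p\geq7$. If $[\g,\g]=\g$ and $\g$ satisfies \eqref{E} with $b\neq0$, then $\nu\in\F_p$.
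\end{proposition}

\begin{proof}
The proofs of the first two statements of Lemma~\ref{consequences} use only \eqref{ihx}, the identity $\Omega C=-c$, and the fact that $\beta$ is an epimorphism. They are therefore valid in the category. Hence $30\nu-2=\dim\g\in\F_p$.
\end{proof}

\end{document}
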